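# The Secrecy Capacity of MIMO Networks with Non-Gaussian Noise and Unknown Eavesdroppers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian secrecy capacities are derived for an eavesdropper who is known to observe a linear function of the input in Gaussian noise. We show that this model can be replaced, with no loss of rate, by a spectral bound on the eavesdropper's observed Fisher information. Her channel may be nonlinear, non-Gaussian, time-varying, of unbounded memory, and otherwise unknown. For every single-hop MIMO network with finite memory, the secrecy capacity region against all such eavesdroppers, under all receiver noises with a given spectrum, equals the Gaussian region. The codes use a public seed and are semantically secure. For a single link this gives an explicit capacity formula. We also prove a reduction to the Gaussian case for networks without intersymbol interference that have arbitrary relaying, feedback and untrusted nodes. Lastly, we show that an i.i.d. eavesdropper noise protects every network as well as Gaussian noise of variance $\sigma^2$ if and only if its Fisher information is at most $1/\sigma^2$, and we apply the results to powerline channels with impulsive noise.

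## I. Introduction

A physical-layer secrecy guarantee is a statement about a receiver that the designer cannot inspect. In the wiretap model [1], [2], the law of that receiver's channel is given. The secrecy capacity was found for the scalar Gaussian channel in [3], for the memoryless multiple-input multiple-output (MIMO) channel in [4]–[6], and for the MIMO channel with finite memory by Shlezinger, Zahavi, Murin and Dabora [7], who applied it to powerline communications (PLC). Gaussian networks with several transmitters, helpers or untrusted relays were studied in, e.g., [8]–[10].

Compound and arbitrarily varying Gaussian models [11]–[13] allow uncertain gains, but keep the eavesdropper linear and her noise Gaussian or absent. Powerline noise is often impulsive [14], and nothing forces an eavesdropper's front end to be linear.

Without secrecy, the Gaussian assumption is known to be safe. Gaussian noise is the worst noise of a given covariance on a single link [15], [16]. Shomorony and Avestimehr [17] extended this to arbitrary networks, by mixing many channel uses with an orthogonal transform. With secrecy the argument fails. Non-Gaussian noise can help the eavesdropper, and she is free to undo the mixing.

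For Gaussian inputs, Efroimovich's inequality (see [18]) bounds $I(X;Z)$ by Fisher information, and this yields an achievable rate on a single known memoryless link. Fisher information has also been used to bound reconstruction attacks [19]. In a network, however, secrecy may rest on jamming or on the alignment of non-Gaussian codewords. The leakage is then a small difference of two large mutual informations, and an upper bound on one of them does not control it.

***Main Contributions:*** We prove a counterpart of the theorem of [17] for secrecy. Legitimate receivers are measured by their noise covariance, and eavesdroppers by their Fisher information.

- Theorem 1 shows that the Gaussian secrecy capacity region of any single-hop network with finite memory is exactly the region achievable against all eavesdroppers below the same Fisher information spectrum. It does not require the Gaussian region to be known.
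- Corollary 1 shows that the formula of [7] remains the exact capacity when the noise laws are unknown and the eavesdropper is nonlinear.
- Theorem 2 treats relays, feedback and untrusted nodes.
- Proposition 4 shows that Fisher information is the exact threshold for each individual noise law.

The use of mixing followed by an outer code comes from [17]. The new step is to show that everything an arbitrary eavesdropper learns about one mixed codeword can be *simulated* from a Gaussian observation. This is in the spirit of local asymptotic normality [20], but needs no product structure. Its proof combines a Cramér–Rao bound with the two-replica method for random projections [21]–[23] and with Eldan's decomposition [24], [25]. The outer code uses standard hashing ideas [26], [27].

Section II formulates the problem, and Section III states and derives the main results. Section IV discusses their scope and gives an example, and Section V concludes. Detailed proofs are in the appendices.

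## II. Notations and Problem Formulation

### A. Notations

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\mathrm{TV}$ for total variation distance, and $j=\sqrt{-1}$. For a symmetric matrix, $\lambda^+(\cdot)$ is the positive part of its largest eigenvalue. Logarithms are base 2 unless written $\ln$.

A *mask* is a continuous, $2\pi$-periodic, positive semi-definite matrix function with $\mathsf F(-\omega)=\overline{\mathsf F(\omega)}$. The block Toeplitz matrix $\mathsf T_n(\mathsf F)$ has blocks $\frac1{2\pi}\int_{-\pi}^{\pi}\mathsf F(\omega)e^{j\omega(a-b)}d\omega$, $0\le a,b<n$.

We use the following continuity bound [28]. If $M$ takes values in a finite set $\mathcal M$ and the law of $(M,B)$ changes by $\epsilon$ in total variation, then $H(M|B)$ changes by at most

$$2\epsilon\log|\mathcal M|+(1+\epsilon)\,h_2\big(\epsilon/(1+\epsilon)\big), \tag{1}$$

where $h_2$ is the binary entropy. The alphabet of $B$ is arbitrary.

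### B. Channel Model

A network has finitely many nodes. Their stacked inputs $\mathbf X[i]\in\mathbb R^{n_t}$ and outputs $\mathbf Y[i]\in\mathbb R^{n_r}$ satisfy

$$\mathbf Y[i]=\sum_{\tau=0}^m\mathsf H[\tau]\mathbf X[i-\tau]+\mathbf W[i],\qquad 0\le i<N, \tag{2}$$

with zero input outside $[0,N)$. Each coordinate belongs to one node. The inputs of node $u$ must always satisfy $\sum_i\|\mathbf X_u[i]\|^2\le NP_u$, where $P_u>0$. The network is *single-hop* if no node has both inputs and outputs.

The messages $M_1,\dots,M_q$ are independent uniform bit strings. Each originates at one node and is demanded by some set of nodes.

There are finitely many passive eavesdroppers. Eavesdropper $e$ has:

- a *coalition* of nodes, possibly empty;
- a target set $\mathcal S_e$ of messages that originate outside the coalition;
- a channel with output $Z_e$ in an arbitrary standard Borel space.

The input of this channel is the whole array $(\mathbf V[i])_{i<N}$, where $\mathbf V[i]=\mathbf X[i]$ or, more generally, $\mathbf V[i]=(\mathbf X[i],\mathbf W[i])$. The noise law and these channels are specified separately for each $N$.

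### C. Definitions

**Definition 1.** For random arrays $(\mathbf A[i])_{i<N}$, let $\mathbf A^{(n)}[b]$ stack $\mathbf A[bn],\dots,\mathbf A[bn+n-1]$. For an interval $\mathcal I$ of block indices put

$$\mathsf D_{\mathcal I}=\sum_{b\in\mathcal I}\Big(\mathbf A^{(n)}[b]\,\mathbf A^{(n)}[b]^\top-\mathsf T_n(\mathsf F)\Big).$$

The arrays *have spectrum* $\mathsf F$ if $\max_{\mathcal I}\mathbb E\|\mathsf D_{\mathcal I}\|=o(N)$ for each fixed $n$. They *lie below* $\mathsf F$ if $\max_{\mathcal I}\mathbb E\lambda^+(\mathsf D_{\mathcal I})=o(N)$ for each fixed $n$.

By the $L^1$ ergodic theorem, a centered, stationary, totally ergodic process with spectral density $\mathsf F$ has spectrum $\mathsf F$.

**Definition 2.** A channel with density $p(z|v)$ is *regular* if $p(z|\cdot)$ is locally Lipschitz and, for every $v$, the score $\xi=\nabla_v\ln p(Z|v)$ exists almost surely and has mean zero. A regular channel is *$\mathsf J$-limited* if:

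1. $\mathbb E[\xi\xi^\top|v]\preceq\kappa\mathsf I$ for some $\kappa$ independent of $v$ and $N$;
2. the array $(\xi[i])_{i<N}$ lies below $\mathsf J$, uniformly in $v$.

The noise is *$\Phi$-limited* if it has a locally Lipschitz density $p_W$ whose score $\psi=\nabla\ln p_W(\mathbf W)$ lies below $\Phi$.

The basic example is the *Gaussian eavesdropper*

$$Z=\mathsf T_N(\mathsf J)^{1/2}\mathbf V+\mathbf U,\qquad \mathbf U\sim\mathcal N(0,\mathsf I). \tag{3}$$

Its score is stationary Gaussian with spectral density $\mathsf J$, so it is $\mathsf J$-limited. Observing the input at all times through a filter $\mathsf G(\omega)$, in Gaussian noise of spectrum $\Sigma_U(\omega)\succ0$, is equivalent to (3) with $\mathsf J=\mathsf G^H\Sigma_U^{-1}\mathsf G$.

**Definition 3.** In a *code*, the inputs and decisions of a node are causal functions of its messages, its private randomness, its outputs and a public *seed*. The messages, private randomness, seed and noise are independent.

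The *view* of eavesdropper $e$ consists of $Z_e$, the seed, and everything known to her coalition. Her *leakage* is the largest total variation distance between the laws of her view under two values of $M_{\mathcal S_e}$, the other messages being uniform.

Small leakage is semantic security [27]. The eavesdropper's channel may depend on the code, but not on the value of the seed. Her processing may depend on both.

**Definition 4.** For a class $\mathcal F$ of noises and eavesdropper channels, $\mathcal C(\mathcal F)$ is the set of rate tuples $(R_k)$ with the following property. For every $\epsilon>0$ there is one sequence of codes, with messages of $\lfloor N(R_k-\epsilon)^+\rfloor$ bits, whose error probability and leakages have limit superior at most $\epsilon$ on every member of $\mathcal F$.

The *ordinary* secrecy capacity region of a single network is defined as usual: there is no seed, and the error probability and each $\frac1N I(M_{\mathcal S_e};\mathrm{view}_e)$ must vanish.

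## III. The Secrecy Capacity under a Fisher Information Constraint

**Theorem 1.** *Consider a single-hop network (2) with empty coalitions. Fix masks $\Sigma(\omega)\succ0$ and $\mathsf J_e(\omega)$. Let $\mathcal F$ be the class in which the noise has spectrum $\Sigma$ and eavesdropper $e$ has a $\mathsf J_e$-limited channel with input $\mathbf X$. Let $\mathcal C^G$ be the ordinary secrecy capacity region with stationary Gaussian noise of spectrum $\Sigma$ and the eavesdroppers (3). Then*

$$\mathcal C(\mathcal F)=\mathcal C^G .$$

**Corollary 1.** *Suppose there is one transmitter with power $P$, one receiver and one eavesdropper. Let $\mathsf J=\mathsf G^H\Sigma_U^{-1}\mathsf G$, where the filter $\mathsf G$ and the spectra $\Sigma,\Sigma_U\succ0$ have memory at most $m$. Put $\mathsf H(\omega)=\sum_\tau\mathsf H[\tau]e^{-j\omega\tau}$. The secrecy capacity of the class $\mathcal F$ is*

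$$\max_{\mathsf Q}\ \frac1{2\pi}\int_0^\pi\log\frac{\det\big(\mathsf I+\mathsf Q\,\mathsf H^H\Sigma^{-1}\mathsf H\big)}{\det(\mathsf I+\mathsf Q\,\mathsf J)}\,d\omega, \tag{4}$$

*where $\mathsf Q(\omega)\succeq0$ and $\frac1\pi\int_0^\pi\mathrm{Tr}\,\mathsf Q(\omega)\,d\omega\le P$.*

When a node forwards its noise, or is itself untrusted, the Fisher information of that noise matters too.

**Theorem 2.** *Consider any network (2) with $m=0$ and any coalitions. Fix constant masks $\Sigma\succ0$, $\Phi\succeq\Sigma^{-1}$ and $\mathsf J_e$. Let $\mathcal F$ be the class in which the noise has spectrum $\Sigma$ and is $\Phi$-limited, and eavesdropper $e$ has a $\mathsf J_e$-limited channel with input $\mathbf V=(\mathbf X,\mathbf W)$.*

*Let $\mathcal C^G$ be the ordinary secrecy capacity region of the* comparison network*, which has i.i.d. $\mathcal N(0,\Sigma)$ noise and*

$$\mathbf Z_e[i]=\Gamma_e^{1/2}\mathbf V[i]+\mathbf U_e[i],\qquad \Gamma_e=\mathsf J_e+\mathrm{diag}(0,\ \Phi-\Sigma^{-1}), \tag{5}$$

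*with independent standard Gaussian $\mathbf U_e[i]$. Then $\mathcal C(\mathcal F)\supseteq\mathcal C^G$. Equality holds if $\Phi=\Sigma^{-1}$.*

The second term of $\Gamma_e$ has a simple meaning. A non-Gaussian noise is at least as good as a Gaussian noise of the same covariance, of which a part with covariance $\Phi^{-1}$ stays hidden and the rest is disclosed to the eavesdroppers.

***Proof Outline:*** Call a network a *letter network* if $m=0$ and it satisfies the hypotheses of Theorem 2, with Definition 1 required only for $n=1$.

- In Subsection III-A we mix many copies of a Gaussian code and show that, on a letter network, each copy performs as it does on the comparison network.
- In Subsection III-B an outer code removes the remaining errors and leakage.
- In Subsection III-C we group symbols into letters to handle memory, and prove the converses.

### A. Reduction to the Comparison Network

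**Proposition 1.** *Fix a code of blocklength $T$ without seed for the comparison network. Suppose its error probability is below $\delta$ and $I(M_{\mathcal S_e};\mathrm{view}_e)<\lambda$ for all $e$. Then there are codes of blocklength $N$, carrying $L_0=(1-o(1))N/T$ independent copies of its messages, such that on every letter network and for all large $N$:*

1. *each copy is decoded wrongly with probability below $\delta$;*
2. *the mutual information between $\mathrm{view}_e$ and all copies of $M_{\mathcal S_e}$ is at most $L_0\lambda$.*

*Proof:* The detailed proof is in Appendix A, and we give its outline here. The copies form the rows of a matrix, together with about $\sqrt{L_0}$ idle rows, and the rows are mixed by random orthogonal matrices.

To study one copy, we disclose all the other copies to the eavesdropper and switch this one off. Its direction is then uniform in a large subspace and independent of her observation. Hence her posterior for this row is nearly Gaussian, and a Cramér–Rao inequality bounds its covariance from below. Such a posterior can be produced from the observation (5). Switching the copy back on is a fixed change of measure, which preserves the simulation. ∎

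### B. From Single Copies to Semantic Security

**Proposition 2.** *In Proposition 1, let message $k$ of the given code have $b_k$ bits, and put $b=\sum_kb_k$. Let $0<\epsilon\le1$. There is a constant $c$, depending only on $q$, with the following property. For any message lengths not exceeding*

$$L_0\Big(b_k-c\,(1+\lambda+\sqrt\delta\,b)/\epsilon\Big)^+ ,$$

*there are codes whose error probability is at most $\sqrt\delta+o(1)$ and whose leakages are at most $\epsilon+o(1)$ on every letter network.*

*Proof:* See Appendix B. ∎

### C. Proofs of the Theorems

*Achievability in Theorem 2.* For $(R_k)\in\mathcal C^G$ there are codes with $T\to\infty$, $\delta\to0$, $\lambda=o(T)$ and $b_k/T\to R_k$. For fixed $\epsilon$, Proposition 2 loses $o(T)$ bits per copy. A sufficiently large fixed $T$ therefore satisfies Definition 4.

*Achievability in Theorem 1.* Let an input letter consist of $n$ symbols followed by $m$ zeros. Let the output letter consist of the first $n$ corresponding outputs. The letters do not interfere.

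Each receiver adds independent noise $\sigma\mathbf N$, with $\mathbf N$ standard Gaussian, which we count as channel noise. The letter noise then has sample covariance $\mathsf T_n(\Sigma)+\sigma^2\mathsf I$ and a smooth density. Its score is $-\sigma^{-1}\mathbb E[\mathbf N\,|\,\text{total noise}]$. Since $\mathsf A\mapsto\lambda^+(\mathsf A^\top\mathsf A-c\mathsf I)$ is convex, Jensen's inequality shows that this score lies below $\sigma^{-2}\mathsf I$.

The eavesdropper's score with respect to the free inputs is a subarray of her original score. We thus have a letter network with eavesdropper masks $\mathrm{diag}(\mathsf T_n(\mathsf J_e),0)$.

In its comparison network, eavesdropper $e$ sees $\mathsf T_n(\mathsf J_e)^{1/2}\mathbf X+\mathbf U$ and a noisy copy of the receivers' noise. The latter is independent of the former and of the messages, because the network is single-hop. A length-$n$ code for the Gaussian network is therefore a code with $T=1$ for the comparison network, with the same mutual informations. Its error probability is continuous as $\sigma\to0$. Apply Propositions 1 and 2 with $n$ large. The zeros cost a factor $n/(n+m)$ in rate.

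*Converses.* The Gaussian network belongs to $\mathcal F$ in Theorem 1, and in Theorem 2 when $\Phi=\Sigma^{-1}$. Suppose a code has error probability and leakages at most $2\epsilon$ on it. Then the law of $(M_{\mathcal S_e},\mathrm{view}_e)$ is within $2\epsilon$ of the product of its marginals.

The seed is part of the view and is independent of the messages, so this distance is an average over seed values. For some value, the error probability and all these distances are $O(\epsilon)$. By (1), the resulting code without seed has $I(M_{\mathcal S_e};\mathrm{view}_e)\le O(\epsilon)N+2$. Letting $\epsilon\to0$ gives $\mathcal C(\mathcal F)\subseteq\mathcal C^G$. ∎

Corollary 1 is proved in Appendix C.

**Comment 1.** The seed can be fixed in the same way on any single member of $\mathcal F$. Hence the ordinary secrecy capacity region of every member contains $\mathcal C^G$.

**Comment 2.** For the whole class, the seed is necessary. Take a reliable single-link code without seed. Let the eavesdropper's channel simulate the Gaussian receiver and output one bit, which states whether a given, reliably decoded message was found. Its Fisher information matrix has rank at most one and is bounded by that of the receiver. Hence $\mathbb E\|\xi\|^2=O(1)$ and the channel is $0$-limited. Its leakage is nevertheless close to one.

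**Comment 3.** A bound on the *expected* Fisher information would not suffice. Let $\mathsf J\succ0$. Suppose the eavesdropper obtains (3) with mask $\mathsf J/p$ with probability $p$, and nothing otherwise. Her Fisher information matrix is $\mathsf T_N(\mathsf J)$. For small $p$ she can simulate the Gaussian receiver with probability $p$, so no positive rate is achievable.

## IV. Discussion and Numerical Examples

### A. Eavesdroppers Covered by the Theorems

**Proposition 3.** *The following channels, with outputs at times $0\le i<N+m$, are $\mathsf J$-limited.*

*(a) The output $Z[i]$ is drawn from a regular channel with input $(\mathbf X[i],\dots,\mathbf X[i-m])$, which may depend on $i$ and on all earlier outputs. Its score has uniformly bounded fourth moment and covariance at most $\mathsf B=(\mathsf B_{\tau\tau'})_{\tau,\tau'=0}^m$. Here*

$$\mathsf J(\omega)=\sum_{\tau,\tau'}\mathsf B_{\tau\tau'}e^{j\omega(\tau-\tau')}.$$

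*(b) The output is $\sum_{\tau=0}^m\mathsf G_i[\tau]\mathbf X[i-\tau]+\mathbf U[i]$, together with the taps $\mathsf G_i$. The taps are bounded, stationary and totally ergodic. The noise is i.i.d. and independent of the taps, with a locally Lipschitz density and finite Fisher information matrix $\mathsf J_U$. Here*

$$\mathsf J(\omega)=\mathbb E\big[\mathsf G_0(\omega)^H\mathsf J_U\mathsf G_0(\omega)\big].$$

*Proof:* See Appendix D. ∎

Part (a) includes nonlinear front ends that are retuned according to past observations. Further processing, such as quantization, cannot increase the leakage.

### B. Necessary and Sufficient Condition for Replacing Gaussian Noise

**Proposition 4.** *Let $U$ have a locally Lipschitz density with Fisher information $J_U<\infty$. The memoryless channel $Y=X+W$, $Z=gX+U$, with $W\sim\mathcal N(0,1)$ and power $P$, has secrecy capacity*

$$C_s(g)=\tfrac12\log(1+P)-\frac{g^2PJ_U}{2\ln2}+o(g^2),\qquad g\to0. \tag{6}$$

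*Consequently, consider the Gaussian networks of Theorems 1 and 2 whose eavesdroppers observe a linear function of $\mathbf X$ with memory $m$ in i.i.d. $\mathcal N(0,\sigma^2)$ noise. Replacing this noise by i.i.d. copies of $U$ preserves all achievable secrecy rates in all these networks if and only if $J_U\le1/\sigma^2$.*

*Proof:* Equation (6) is proved in Appendix E. Sufficiency follows from Proposition 3(b) and Comment 1. For necessity, compare (6) for $U$ and for $\mathcal N(0,\sigma^2)$ at small $g$. ∎

Every non-Gaussian noise has $J_U>1/\mathrm{Var}(U)$. Substituting its variance into Gaussian formulas therefore overstates the secrecy capacity of some channel.

### C. Application: PLC Channels with Impulsive Noise

Model the eavesdropper's noise as $\sigma_iN[i]$, where $N[i]$ is i.i.d. standard Gaussian. Let $(\sigma_i)$ be independent of it, stationary, totally ergodic and bounded away from zero. This includes the usual Bernoulli–Gaussian, Middleton and Markov burst models [14].

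Disclose $(\sigma_i)$ to the eavesdropper and apply Proposition 3(b). The rate (4) is then achievable with

$$\mathsf J(\omega)=\mathbb E[\sigma_0^{-2}]\,\mathsf G(\omega)^H\mathsf G(\omega),$$

for every receiver noise of spectrum $\Sigma$ and every burst structure. Periodically varying PLC channels are brought to the form (2) by stacking one period, as in [7].

As an example, take the filters $h(\omega)=1+e^{-j\omega}$ and $g(\omega)=3.1(1-e^{-j\omega})$ of [7]. Let the receiver have white noise of unit variance and arbitrary law, and let the mask be $J|g(\omega)|^2$. As $P\to\infty$, (4) increases to

$$\frac1{2\pi}\int_0^\pi\Big(\log\frac{|h|^2}{J|g|^2}\Big)^+d\omega=\frac{2}{\pi\ln2}\int_0^{1/(3.1\sqrt J)}\frac{\arctan t}{t}\,dt .$$

For three eavesdropper noises of unit variance, the guaranteed high-power rates are as follows.

| Eavesdropper's noise | $J$ | Bits per channel use |
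|---|---|---|
| Gaussian | 1 | 0.293 |
| Laplace | 2 | 0.208 |
| Bursts 20 dB above the background, 10% of the time | 9.82 | 0.094 |

## V. Conclusions

Gaussian secrecy rates remain achievable when the eavesdropper's channel is unknown, provided that her score lies below a given spectral mask. For single-hop networks with finite memory they are exactly the best rates that can be guaranteed.

The results concern the worst case over a class, and a particular non-Gaussian network may have a larger region. Networks that combine intersymbol interference with symbol-by-symbol feedback are not covered, and we have not estimated the required blocklengths.

## Appendix A. Proof of Proposition 1

### A. Two Lemmas on Random Projections

**Lemma A.1.** *Let $\mathcal E\subseteq\mathbb R^L$ have codimension at most $d\le L/2$. Let $\mathsf B$ have at most $d$ columns, all in $\mathcal E$. Let $\mathsf O$ be a Haar orthogonal map of $\mathcal E$, and let $\mathsf B_1$ consist of $\ell$ fixed rows of $\mathsf{OB}$. Then*

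$$\mathbb E\big\|\mathsf B_1^\top\mathsf B_1/\ell-\mathsf B^\top\mathsf B/L\big\|\le c_d\,\ell^{-1/2}\|\mathsf B\|^2/L .$$

*Proof:* By polarization it suffices to treat one unit column. Then $\mathsf B_1^\top\mathsf B_1=u^\top\Pi u$, where $u$ is uniform on the unit sphere of $\mathcal E$ and $\Pi$ is the compression of the coordinate projection to $\mathcal E$. We have $\ell-d\le\mathrm{Tr}\,\Pi\le\ell$ and $\mathrm{Tr}\,\Pi^2\le\ell$. With $L'=\dim\mathcal E$, the mean is $\mathrm{Tr}\,\Pi/L'$ and the variance is at most $2\,\mathrm{Tr}\,\Pi^2/L'^2$. The bound follows. ∎

For the next lemma, split vectors of $\mathbb R^d$ as $v=(v',v'')$, and split the columns of $\ell\times d$ matrices likewise. For a $d\times d$ matrix, $\mathsf F''$ denotes the diagonal block corresponding to $v''$.

**Lemma A.2.** *Fix $T$, $\alpha>0$, $\Sigma_0\succ0$ and $\mathsf F\succeq\Sigma_0^{-1}$. For $\ell\to\infty$, let $\mathsf V_1,\dots,\mathsf V_T$ be random $\ell\times d$ matrices, and let $A$ be a random element that determines all $\mathsf V_t'$. Suppose that, given $A$, the tuple $\mathsf V''=(\mathsf V_t'')_t$ has a locally Lipschitz density with score $(\mathsf S_t)_t$, and that*

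$$\mathbb E\|\mathsf V_t^\top\mathsf V_t/\ell-\Sigma_0\|\to0,\qquad \mathbb E\lambda^+(\mathsf S_t^\top\mathsf S_t/\ell-\mathsf F'')\to0. \tag{A.1}$$

*Let $o=(o_t)_t$ be independent uniform unit vectors of $\mathbb R^\ell$, independent of $(\mathsf V,A)$, and put $v_t=\mathsf V_t^\top o_t$. Let $v_t^*$ be i.i.d. $\mathcal N(0,\Sigma_0)$, and put*

$$z_t^*=(\mathsf F-\Sigma_0^{-1}+\alpha\mathsf I)^{1/2}v_t^*+U_t$$

*with independent standard Gaussian $U_t$. Then there are kernels that generate a pair $(A^*,o^*)$ from $(v^{*\prime},z^*)$ alone, such that*

$$\mathrm{TV}\big((v,A,o),(v^*,A^*,o^*)\big)\to0 .$$

*Proof:* Put $\mathsf C=(\mathsf F''+\alpha\mathsf I)^{-1}$.

*Step 1: Removing large correlations.* We use the following result ([24]; [25, Thm. 1]). If $y=\sqrt\tau\,x+\sqrt s\,N$, with $\tau$ uniform on $[1,2]$, $N$ standard Gaussian, and $x,\tau,N$ independent, then $\mathbb E\,\mathrm{Cov}(x|y,\tau)^2\preceq s\,\mathrm{Cov}(x)$.

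Apply it conditionally on $A$, with $x=\mathsf V''$ and $s=\sqrt\ell$, and add $(y,\tau)$ to $A$. It suffices to prove the lemma for this larger $A$. The score gains the term $\sqrt{\tau/s}\,N$, whose mean square is $O(\sqrt\ell)$, so (A.1) still holds. The matrix $\mathsf K=\mathrm{Cov}(\mathsf V''|A)$ now satisfies

$$\mathbb E\,\mathrm{Tr}\,\mathsf K^2=O(\ell^{3/2}). \tag{A.2}$$

*Step 2: A Cramér–Rao bound.* Put $\hat{\mathsf V}_t=\mathbb E[\mathsf V_t|A]$, $\Delta_t=\mathsf V_t''-\hat{\mathsf V}_t''$, and

$$\mathsf C_t=\mathbb E[\Delta_t^\top\Delta_t|A]/\ell,\qquad \mathsf F_t=\mathbb E[\mathsf S_t^\top\mathsf S_t|A]/\ell .$$

Both conditional second moments are finite, so integration by parts gives $\mathbb E[\Delta_t^\top\mathsf S_t|A]=-\ell\,\mathsf I$. Hence $\begin{pmatrix}\mathsf C_t&-\mathsf I\\-\mathsf I&\mathsf F_t\end{pmatrix}\succeq0$, that is, $\mathsf C_t\succeq\mathsf F_t^{-1}$.

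By (A.1) and Jensen's inequality, $\mathbb E\lambda^+(\mathsf F_t-\mathsf F'')\to0$. Thus the event $\mathcal G=\{\mathsf C_t\succeq\mathsf C\text{ for all }t\}$, which is determined by $A$, has probability tending to one. Also, by (A.1),

$$\hat{\mathsf V}_t^\top\hat{\mathsf V}_t/\ell+\mathrm{diag}(0,\mathsf C_t)\to\Sigma_0\quad\text{in }L^1. \tag{A.3}$$

*Step 3: Characteristic functions.* Let $\tilde\Delta$ be an independent copy of $\Delta$ given $A$. Each entry of $\Delta_t^\top\tilde\Delta_t$ has conditional second moment at most $\mathrm{Tr}\,\mathsf K^2$. Each entry of $\hat{\mathsf V}_t^\top\Delta_t$ has conditional second moment at most $(\mathrm{Tr}\,\mathsf K^2)^{1/2}\|\hat{\mathsf V}_t\|^2$. By (A.2), both matrices are $o(\ell)$ in probability. Together with (A.1) and (A.3), this gives

$$\Delta_t^\top\Delta_t/\ell-\mathsf C_t\to0,\qquad \Delta_t^\top\tilde\Delta_t/\ell\to0\quad\text{in probability}. \tag{A.4}$$

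Let $\mu$ be the law of $(\Delta_t^\top o_t)_t$ given $(A,o)$, and let $\nu=\bigotimes_t\mathcal N(0,\mathsf C_t)$. Let $\hat\mu,\hat\nu$ be their characteristic functions at a fixed point $(\theta_t)_t$.

Any fixed number of coordinates of $\sqrt\ell\,o_t$ converge in total variation to independent standard Gaussians [29]. Hence $\mathbb E\,e^{j o_t^\top a}=e^{-\|a\|^2/(2\ell)}+o(1)$, uniformly in $a$. Averaging over $o$ first, we get

$$\mathbb E|\hat\mu-\hat\nu|^2=\mathbb E\Big[e^{-\sum_t\|(\Delta_t-\tilde\Delta_t)\theta_t\|^2/(2\ell)}-2\hat\nu\,e^{-\sum_t\|\Delta_t\theta_t\|^2/(2\ell)}+\hat\nu^2\Big]+o(1).$$

By (A.4) and bounded convergence, this tends to zero.

*Step 4: Total variation.* Translating each $\mathsf V_t''$ by $o_th_t^\top$ translates $\mu$ by $h=(h_t)_t$. The expected $L^1$ distance between $\mu$ and this translate is therefore at most

$$\mathbb E\Big|\sum_to_t^\top\mathsf S_th_t\Big|\le\Big(\sum_t\mathbb E\|\mathsf S_th_t\|^2/\ell\Big)^{1/2}=O(\|h\|).$$

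Let $\gamma_\sigma=\mathcal N(0,\sigma^2\mathsf I)$. It follows that $\mathbb E\,\mathrm{TV}(\mu,\mu*\gamma_\sigma)=O(\sigma)$, uniformly in large $\ell$. On $\mathcal G$ the same bound holds for $\nu$.

For fixed $\sigma$, Step 3, Plancherel's identity and dominated convergence give $\mathbb E\|(\mu-\nu)*\gamma_\sigma\|_{L^2}^2\to0$. Both measures have bounded expected second moments. Applying Cauchy–Schwarz on a large ball and Chebyshev's inequality outside it gives convergence in $L^1$. Letting $\sigma\to0$, we obtain

$$\mathbb E\,\mathrm{TV}(\mu,\nu)\to0. \tag{A.5}$$

*Step 5: The simulator.* On $\mathcal G$, let $b_t$ be $(\hat{\mathsf V}_t'')^\top o_t$ plus fresh $\mathcal N(0,\mathsf C_t-\mathsf C)$ noise. Off $\mathcal G$, let $b_t=0$. Put $\tilde v_t=(v_t',\,b_t+N_t)$ with fresh $N_t\sim\mathcal N(0,\mathsf C)$. By (A.5), the total variation distance between $(\tilde v,A,o)$ and $(v,A,o)$ vanishes. By construction, $\tilde v$ and $(A,o)$ are independent given $(v',b)$.

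Given $A$, the vector $\hat{\mathsf V}_t^\top o_t$ is a linear function of at most $d$ orthonormal coordinates of $o_t$. By [29], on $\mathcal G$ the conditional law of $(v_t',b_t)$ is within $o(1)$ of the centered Gaussian law with covariance

$$\hat{\mathsf V}_t^\top\hat{\mathsf V}_t/\ell+\mathrm{diag}(0,\mathsf C_t-\mathsf C).$$

These pairs are conditionally independent over $t$. By (A.3) the covariance tends to $\Sigma_0-\mathrm{diag}(0,\mathsf C)$. This limit is positive definite, because $\mathsf C^{-1}\succ(\Sigma_0^{-1})''$. So $(v',b)$ converges in total variation to i.i.d. Gaussian pairs with this covariance.

Now put $b_t^*=\mathbb E[v_t^{*\prime\prime}\,|\,v_t^{*\prime},z_t^*]$. Given $z_t^*$, the precision matrix of $v_t^*$ is $\mathsf F+\alpha\mathsf I$. Hence $v_t^{*\prime\prime}-b_t^*$ is $\mathcal N(0,\mathsf C)$ and independent of $(v_t^{*\prime},z_t^*)$, and $(v^{*\prime},b^*)$ has exactly the limiting law above. Generate $(A^*,o^*)$ by applying to $(v^{*\prime},b^*)$ the conditional law of $(A,o)$ given $(v',b)$. The triples $(\tilde v,A,o)$ and $(v^*,A^*,o^*)$ then arise from $(v',b)$ and $(v^{*\prime},b^*)$ through the same kernel, which proves the lemma. ∎

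### B. Construction of the Code

Let $D$ collect the messages and private randomness of the given code. Write its inputs as $x_t=f_t(D,y^{t-1})$, $1\le t\le T$. Replace them by

$$x_t=\beta f_t(D,y^{t-1})+\sqrt\eta\,G_t, \tag{A.6}$$

where $G_t$ is standard Gaussian dither, generated privately by the nodes. Also replace $\Gamma_e$ by $\Gamma_e+\alpha\mathsf I$.

Given $D$, $G$ and the past, the pair $(y_t,z_{e,t})$ is a nondegenerate Gaussian vector. Its parameters are continuous in $(\beta,\eta,\alpha)$. By Scheffé's lemma, the joint law of $(D,G,y,z_e)$ converges in total variation as $(\beta,\eta,\alpha)\to(1,0,0)$. By (1), we can fix $\beta<1$ and $\alpha,\eta>0$ so that the strict bounds $\delta$ and $\lambda$ still hold, and so that $\beta\sqrt{P_u}+\sqrt{2\eta n_t}\le\sqrt{P_u}$ for all $u$.

Put $L=\lfloor N/T\rfloor$, $\ell=\lfloor\sqrt L\rfloor$ and $L_0=L-\ell+1$. Divide time into $T$ rounds of $L$ letters, and send zero in the leftover letters. The seed consists of independent Haar orthogonal $L\times L$ matrices $\mathsf O_1,\dots,\mathsf O_T$.

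In round $t$ the nodes form an $L\times n_t$ matrix $\bar{\mathsf X}_t$. Its first $L_0$ rows are the inputs of independent copies of (A.6). The other $\ell-1$ rows are *idle* and contain only dither. The nodes transmit the rows of $\mathsf O_t\bar{\mathsf X}_t$ and multiply the received matrix by $\mathsf O_t^\top$. They obtain

$$\bar{\mathsf Y}_t=\bar{\mathsf X}_t\mathsf H^\top+\mathsf O_t^\top\mathsf W_t^{\rm ph},$$

where $\mathsf W_t^{\rm ph}$ holds the physical noise of the round. Each copy takes its own row as its output. Every node performs these operations on its own columns only.

A node omits its dither if the dither's total energy exceeds $2\eta n_tN$. The power constraints then always hold. This event has exponentially small probability, so by (1) we may ignore it.

### C. Analysis of One Copy

The active rows are symmetric, so consider row 1. Fix an eavesdropper and drop her index. Put $d=n_t+n_r$, and let $\mathsf V_t^{\rm ph}$ be the $L\times d$ matrix of physical inputs and noises in round $t$. Put $\bar{\mathsf V}_t=\mathsf O_t^\top\mathsf V_t^{\rm ph}$, and let $v_t=(x_t,w_t)$ be its first row. From now on, $D$ refers to copy 1.

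The coalition's inputs and outputs in one letter are a linear function of $v=(x,w)$. Choose orthonormal coordinates $v=(v',v'')$ in which $v''$ parametrizes the kernel of this function. Knowing these inputs and outputs is then equivalent to knowing $v'$.

*A reference law.* Let $\mathbb P$ be the true law. Let $\mathbb Q$ be the law under which row 1 is idle too, while $D$ is still drawn. With $\varphi_\eta$ the $\mathcal N(0,\eta\mathsf I)$ density and $y_t=\mathsf Hx_t+w_t$,

$$\frac{d\mathbb P}{d\mathbb Q}=\rho(D,v)=\prod_{t=1}^T\frac{\varphi_\eta\big(x_t-\beta f_t(D,y^{t-1})\big)}{\varphi_\eta(x_t)}. \tag{A.7}$$

The function $\rho$ does not depend on $N$. We work under $\mathbb Q$ until the change of measure below.

Let $\mathcal I$ consist of row 1 and the idle rows. Realize $\mathsf O_t$ as $\tilde{\mathsf O}_t\mathsf R_t$, where $\tilde{\mathsf O}_t$ is Haar and $\mathsf R_t$ is an independent Haar map of the coordinates in $\mathcal I$ that fixes the others. Let $\mathsf V_t=(\mathsf X_t,\mathsf W_t)$ consist of the rows $\mathcal I$ of $\tilde{\mathsf O}_t^\top\mathsf V_t^{\rm ph}$. Then $v_t=\mathsf V_t^\top o_t$, where $o_t$ is the first column of $\mathsf R_t$, restricted to $\mathcal I$.

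Let $A$ consist of the matrices $\tilde{\mathsf O}_t$, all variables of the rows outside $\mathcal I$, the leftover noise, the matrices $\mathsf V_t'$, and $Z$.

The rows in $\mathcal I$ carry only dither, whose law is rotation invariant. So $\mathsf X_t$ has i.i.d. $\mathcal N(0,\eta)$ entries, independent of $\tilde{\mathsf O}$, $\mathsf R$, the noise and the other rows. The other rows do not involve $\mathsf R$. Consequently $\mathsf R$, $D$ and $(\mathsf V,A)$ are independent.

*The posterior score.* Condition on all parts of $A$ except $\mathsf V'$. The density of $(\mathsf V_t)_t$ is then proportional to

$$\exp\Big(-\sum_t\|\mathsf X_t\|^2/(2\eta)\Big)\;p_W(\mathsf W^{\rm ph})\;p(Z|\mathsf V^{\rm ph}).$$

Let $\psi_t$ and $\xi_t$ be the scores of the noise and of the eavesdropper's channel in round $t$, arranged as matrices with $L$ rows. Let $\Psi_t$ and $\Xi_t$ be the rows $\mathcal I$ of $\tilde{\mathsf O}_t^\top\psi_t$ and $\tilde{\mathsf O}_t^\top\xi_t$. The density is locally Lipschitz, with score

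$$(-\mathsf X_t/\eta,\ \Psi_t)+\Xi_t. \tag{A.8}$$

After conditioning on $\mathsf V'$ as well, the score $\mathsf S_t$ is the $v''$ part of (A.8).

*Verification of (A.1).* Each $o(1)$ below is a matrix that tends to zero in $L^1$. Since $T$ is fixed, $o(N)=o(L)$.

1. The matrix $\tilde{\mathsf O}_t$ is independent of the noise. By Lemma A.1, $\mathsf W_t^\top\mathsf W_t/\ell=\Sigma+o(1)$ and $\Psi_t^\top\Psi_t/\ell\preceq\Phi+o(1)$. Since $\mathsf X_t$ is i.i.d. and independent of these, $\mathsf X_t^\top\mathsf X_t/\ell=\eta\mathsf I+o(1)$ and $\mathsf X_t^\top(\mathsf W_t,\Psi_t)/\ell=o(1)$.

2. Given everything except $Z$, the score $\xi$ has second moment at most $\kappa\mathsf I$. So each entry of $(\mathsf X_t,\Psi_t)^\top\Xi_t$ has second moment $O(\ell)$, and $(\mathsf X_t,\Psi_t)^\top\Xi_t/\ell=o(1)$.

3. Write $\xi_t=\xi_t^\parallel+\xi_t^\perp$, where $\xi_t^\parallel$ is the projection onto the column space of $\mathsf V_t^{\rm ph}$. As in item 2, $\mathbb E\|\xi_t^\parallel\|^2\le\kappa d^2$, so this part is negligible.

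   The row variables depend on the seed only through the matrices $\mathsf O_t^\top\mathsf W_t^{\rm ph}$, and $Z$ depends on it only through $\mathsf V^{\rm ph}$. Hence, given all row variables, the physical arrays and $Z$, the matrix $\mathsf O_t$ is uniform subject to $\mathsf O_t\bar{\mathsf V}_t=\mathsf V_t^{\rm ph}$. Thus $\mathsf O_t^\top\xi_t^\perp$ is uniformly rotated within the orthogonal complement of the columns of $\bar{\mathsf V}_t$.

   The rows $\mathcal I$ of $\mathsf O_t^\top\xi_t$ have the same Gram matrix as $\Xi_t$. Lemma A.1 now gives
   $$\Xi_t^\top\Xi_t/\ell=(\xi_t^\perp)^\top\xi_t^\perp/L+o(1)\preceq\xi_t^\top\xi_t/L+o(1)\preceq\mathsf J+o(1).$$

So (A.1) holds with

$$\Sigma_0=\mathrm{diag}(\eta\mathsf I,\Sigma),\qquad \mathsf F=\mathrm{diag}(\eta^{-1}\mathsf I,\Phi)+\mathsf J=\Sigma_0^{-1}+\Gamma .$$

*Change of measure.* Apply Lemma A.2. Since $\mathsf R$ can be generated from $o$ with fresh randomness, the simulator can also output $\mathsf R^*$. Let $\mu_N$ be the $\mathbb Q$-law of $(D,v,A,\mathsf R)$. Let $\nu_N$ be the law of $(D,v^*,A^*,\mathsf R^*)$, with $D$ independent of the rest. Then $\|\mu_N-\nu_N\|_1\to0$.

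The function $\rho$ integrates to one under both laws. Truncating it at a level $a$ therefore gives

$$\|\rho\mu_N-\rho\nu_N\|_1\le2a\|\mu_N-\nu_N\|_1+2\int(\rho-a)^+d\nu_N .$$

The last integral does not depend on $N$, and it vanishes as $a\to\infty$. Hence $\|\rho\mu_N-\rho\nu_N\|_1\to0$.

By (A.7), $\rho\mu_N$ is the true law. Under $\rho\nu_N$, the pair $(D,v^*)$ describes the code (A.6) running on the comparison network. Moreover, $(A^*,\mathsf R^*)$ is generated from the view of the Gaussian eavesdropper with matrix $\Gamma+\alpha\mathsf I$.

The error event of copy 1 is determined by $(D,v)$, so its probability is eventually below $\delta$. The true view and the messages of the other copies are functions of $(A,\mathsf R)$ and of the coalition's part of $D$. Let $M^{(c)}$ denote the messages of copy $c$. Data processing and (1) give, for large $N$,

$$I\big(M_{\mathcal S}^{(1)};\ \mathrm{view},\ (M^{(c)})_{c\ne1}\big)<\lambda .$$

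The same holds for every copy, by symmetry. The copies' messages are independent, so the chain rule bounds the total mutual information by $L_0\lambda$. ∎

## Appendix B. Proof of Proposition 2

Put

$$r=\lceil(2+\sqrt\delta\,b)L_0\rceil,\qquad \theta=4(L_0\lambda+qr+1)/\epsilon .$$

Choose $c$ so that $r+\theta+L_0\le cL_0(1+\lambda+\sqrt\delta\,b)/\epsilon$.

Let $a_k\in\mathbb F_2^{L_0b_k}$ be the string formed by all copies of message $k$ in Proposition 1. Add to the seed independent uniform invertible matrices $\mathsf A_k$ and independent uniform vectors $c_k$. The source of $M_k$ chooses $a_k$ by solving

$$\mathsf A_ka_k+c_k=(M_k,\ 0^r,\ B_k),$$

where $B_k$ consists of private uniform bits. There are at least $\theta+L_0$ of these bits. If $M_k$ is empty, $a_k$ is simply drawn uniformly, and we remove $k$ from all target sets.

Because of the vectors $c_k$, the strings $a_k$ are independent, uniform, and independent of all $(\mathsf A_k,M_k,B_k)$. Let $K_k$ and $s_k$ be the first two parts of $\mathsf A_ka_k$. The syndrome $s_k$ can be read from $c_k$.

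*Reliability.* By Markov's inequality, at most $\sqrt\delta L_0$ copies are wrong, except with probability $\sqrt\delta$. A decoder looks for the unique string with syndrome $s_k$ that differs from its estimate in at most that many copies. There are at most $2^{(1+\sqrt\delta b)L_0}$ candidates, and they are independent of $\mathsf A_k$. A wrong candidate has the right syndrome with probability at most $2^{-r}$. The error probability is therefore at most $\sqrt\delta+O(2^{-L_0})$.

*Secrecy.* Fix an eavesdropper with target set $\mathcal S$. Let $\Omega$ consist of her view in Proposition 1 and of $(\mathsf A_k,s_k)_{k\notin\mathcal S}$. Then $I(a_{\mathcal S};\Omega)\le L_0\lambda+qr$.

Write $|a_{\mathcal S}|$ for the length of $a_{\mathcal S}$. The negative part of an information density has mean at most one. By Markov's inequality,

$$p(a_{\mathcal S}|\Omega)\le2^{\theta-|a_{\mathcal S}|} \tag{B.1}$$

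except with probability $\epsilon/4$.

Fix $\Omega$, and let $\tilde p$ be $p(\cdot|\Omega)$ restricted to the event (B.1), with total mass $w$. For $\mathcal S'\subseteq\mathcal S$, the marginal of $\tilde p$ on $a_{\mathcal S'}$ is at most $2^{\theta-|a_{\mathcal S'}|}$. Let $\tilde p_{\mathsf A}$ be the image of $\tilde p$ under $a_{\mathcal S}\mapsto(K_k,s_k)_{k\in\mathcal S}$. Let $l_k$ be the length of $(K_k,s_k)$, and put $l=\sum_{k\in\mathcal S}l_k$.

Two distinct values of $a_k$ collide with probability at most $2^{-l_k}$, and $l_k\le|a_k|-\theta-L_0$. Group pairs of strings by the set $\mathcal S'$ of components on which they agree. This gives

$$\mathbb E_{\mathsf A}\|\tilde p_{\mathsf A}\|_2^2\le2^{-l}\Big(w^2+\sum_{\mathcal S'\ne\emptyset}2^{\theta-(\theta+L_0)|\mathcal S'|}\Big)\le2^{-l}\big(w^2+2^{q-L_0}\big).$$

By Cauchy–Schwarz, $(K_{\mathcal S},s_{\mathcal S})$ is within $\epsilon/4+o(1)$ in total variation of being uniform and independent of $(\Omega,\mathsf A_{\mathcal S})$.

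Now fix the value of $M_{\mathcal S}$. The full view is generated from

$$(\Omega,\ \mathsf A_{\mathcal S},\ K_{\mathcal S}+M_{\mathcal S},\ s_{\mathcal S})$$

by a kernel that does not depend on $M_{\mathcal S}$. Indeed, for messages originating outside the coalition, the remaining parts of $c_k$ are fresh uniform bits. For the coalition's own messages, $a_k$ is known from $\Omega$ and $(M_k,B_k)$ is fresh. The leakage is therefore at most $\epsilon/2+o(1)$. ∎

## Appendix C. Proof of Corollary 1

We use two published facts.

- The secrecy capacity of a memoryless Gaussian MIMO channel under an average power constraint is the supremum of $I(V;\mathbf Y)-I(V;\mathbf Z)$ over $V\to\mathbf X\to(\mathbf Y,\mathbf Z)$ satisfying that constraint [4], [6].
- Consider the $n$-block *circular* version of the channel $(\mathsf H,\Sigma,\mathsf G,\Sigma_U)$, in which convolutions and noise correlations are taken modulo $n$. Its secrecy capacity per symbol under a time-averaged power constraint converges to (4) [7, Props. 2–3 and App. B].

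Let $\mathbf X$ be supported on $[0,n)$, with $\mathbb E\|\mathbf X\|^2\le nP$ and $n>2m$. For either terminal, the outputs at times $m,\dots,n-1$ have the same law in the linear and circular models. Call them the *common outputs*.

Given the common outputs, the remaining outputs are Gaussian with a fixed covariance. Their mean depends on $\mathbf X$ only at the times in $[0,m)\cup[n,n+m)$, even if the linear model is observed at all times. So the remaining outputs add a positive semi-definite matrix of bounded rank to the Fisher information matrix. Its norm is at most the maximum over $\omega$ of $\|\mathsf J\|$ or $\|\mathsf H^H\Sigma^{-1}\mathsf H\|$.

This addition is equivalent to an independent Gaussian observation of bounded dimension and signal energy $O(n)$. It changes $I(V;\cdot)$ by $O(\log n)$. Therefore, for $n$ uses of the Gaussian network of Theorem 1,

$$c_n=\frac1n\sup_{V,\mathbf X}\big[I(V;\mathbf Y)-I(V;Z)\big]$$

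converges to (4). By Fano's inequality with $V=M$, every rate in $\mathcal C^G$ is at most (4).

Conversely, by the first fact, the memoryless channel whose letters are these $n$-blocks has secrecy capacity $nc_n$. Apply Propositions 1 and 2 to its codes, on the letter network of Subsection III-C. This shows that $nc_n/(n+m)\in\mathcal C(\mathcal F)$. Let $n\to\infty$ and use Theorem 1. ∎

## Appendix D. Proof of Proposition 3

*(a)* Let $s_i$ be the score of the $i$-th factor of the channel density. The $s_i$ are martingale differences. For a deterministic array $u$, put $u_{(i)}=(u[i],\dots,u[i-m])$. Then $u^\top\xi=\sum_iu_{(i)}^\top s_i$, and

$$\mathbb E(u^\top\xi)^2\le\sum_iu_{(i)}^\top\mathsf Bu_{(i)}=u^\top\mathsf T_N(\mathsf J)u .$$

This gives the first condition of Definition 2.

The same computation shows that, given the outputs before time $bn$, the second moment of $\xi^{(n)}[b]$ is at most $\mathsf T_n(\mathsf J)$. Subtract this conditional moment from $\xi^{(n)}[b]\xi^{(n)}[b]^\top$. The resulting matrices have bounded variance, and they are uncorrelated when their indices differ by more than $m$. Their sum over any interval is $O(\sqrt N)$ in $L^2$, uniformly in the input. This gives the second condition.

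*(b)* Let $\psi_U$ be the score of the noise density. Then

$$\xi[i]=-\sum_\tau\mathsf G_{i+\tau}[\tau]^\top\psi_U(\mathbf U[i+\tau]).$$

This process is centered, stationary and totally ergodic, with spectral density $\mathsf J$. Its law does not depend on the input. Both conditions follow. ∎

## Appendix E. Proof of Equation (6)

We work in nats and put $C_0=\frac12\ln(1+P)$. By Corollary 1, Proposition 3(b) and Comment 1,

$$C_s(g)\ge C_0-\tfrac12\ln(1+g^2J_UP). \tag{E.1}$$

The converse argument of [2] gives, for each $g>0$, a chain $Q\to V\to X\to(Y,Z)$ in which $Q$ is a function of $V$, $\mathbb EX^2\le P$, and

$$C_s(g)\le I(V;Y|Q)-I(V;Z|Q)+g^3 .$$

Since $I(V;Y|Q)\le C_0$, it suffices to show that $\liminf_{g\to0}I(V;Z|Q)/g^2\ge J_UP/2$.

By (E.1), $I(V;Y|Q)=I(X;Y|Q)-I(X;Y|V)$ tends to $C_0$. Hence $I(X;Y|Q)\to C_0$ and $I(X;Y|V)\to0$. This has three consequences.

1. Since $I(X;Y|Q)\le\frac12\ln(1+\mathbb E\,\mathrm{Var}(X|Q))$, we have $\mathbb E[X|Q]\to0$ in $L^2$.
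2. The divergence of $Y$ from $\mathcal N(0,1+P)$ is at most $C_0-I(X;Y|Q)$. So $X\to\mathcal N(0,P)$ in law. Since $\mathbb EX^2\le P$, the variables $X^2$ are uniformly integrable along any sequence $g\to0$.
3. Let $X^*$ be an independent copy of $X$ given $V$. The cutoff rate is at most the mutual information [30], so $I(X;Y|V)\ge-\ln\mathbb E\,e^{-(X-X^*)^2/8}$. Thus $X-X^*\to0$ in probability. By uniform integrability, $X-\mathbb E[X|V]\to0$ in $L^2$.

Let $f$ be $\mathbb E[X|V]$ clipped to $[-a,a]$. Let $\phi$ be bounded, with two bounded derivatives and $\mathbb E\phi(U)=0$. Let $Z^*$ have the law of $Z$ given $Q$, and be independent of $V$ given $Q$. The variational bound on divergence and a Taylor expansion give

$$\begin{aligned}I(V;Z|Q)&\ge\mathbb E[gf\phi(Z)]-\mathbb E\big[e^{gf\phi(Z^*)}-1\big]\\&=g^2\Big(\mathbb E\phi'(U)\,\mathbb E\big[f\,(X-\mathbb E[X|Q])\big]-\tfrac12\mathbb Ef^2\,\mathbb E\phi(U)^2\Big)+O(g^3).\end{aligned}$$

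Divide by $g^2$, let $g\to0$, and then let $a\to\infty$. The lower bound tends to $P\big(\mathbb E\phi'(U)-\frac12\mathbb E\phi(U)^2\big)$.

Finally, let $\phi$ approach $-p_U'/p_U$ in $L^2(p_U)$. Since $\mathbb E\phi'(U)=-\mathbb E[\phi(U)\,p_U'(U)/p_U(U)]$, both expectations tend to $J_U$, and the bound tends to $J_UP/2$. ∎
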